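\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{{\cal B}}

\begin{document}
\begin{Large}
\centerline{\bf Multiplicatively badly approximable affine forms}
\centerline{\bf and winning sets}
\end{Large}

\vskip+0.7cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

\begin{small}
For almost every pair $(\theta_1,\theta_2)$, the set of shifts $(\eta_1,\eta_2)$ with
$$\liminf_{|x|\to\infty}|x|(\log |x|)^\lambda\,\|x\theta_1-\eta_1\|\,\|x\theta_2-\eta_2\|>0$$
is winning in Schmidt's game for every $\lambda>1$ and is not winning for any $\lambda<1$.
\end{small}
\vskip+0.7cm

{\bf 1. Introduction.}\,\,\, Let $\Theta=(\theta_{i,j})$ be a real $m\times n$ matrix. Put
$L_j({\bf x})=\sum_{i=1}^m\theta_{i,j}x_i$ and write $\|t\|$ for the distance from $t$ to $\Z$.
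By a classical theorem (Khintchine, Jarn\'{\i}k; see \cite[Chapter 5]{Cas}), the forms $L_j$ can
always be shifted so as to become badly approximable. In fact the suitable shifts form a winning
set in the sense of Schmidt \cite{Sch}.

{\bf Theorem A }(Moshchevitin \cite{M}; see also Tseng \cite{Ts}, Einsiedler and Tseng
\cite{ET}).\,\,\, {\it For every $\Theta$ and every $\alpha\in(0,1/2)$, the vectors
$\eta\in\R^n$ satisfying
$$
\inf_{{\bf x}\in\Z^m\setminus\{{\bf 0}\}}\ \max_i|x_i|^m\cdot\max_j\|L_j({\bf x})-\eta_j\|^n>0
$$
form an $\alpha$-winning set.}

We study the multiplicative form of this statement, in which the maxima are replaced by products,
as in Littlewood's problem. Put $|x|_+=\max(1,|x|)$ and $\Pi({\bf x})=\prod_i|x_i|_+$. For a
positive function $f$ let
$$
\B_f(\Theta)=\Big\{\eta\in\R^n:\ \liminf_{{\bf x}\in\Z^m,\ {\bf x}\to\infty}\
\Pi({\bf x})\,f(\Pi({\bf x}))\prod_{j=1}^n\|L_j({\bf x})-\eta_j\|>0\Big\}.
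$$
When $f(t)=(\log t)^\lambda$ we write $\B^\lambda(\Theta)$. The basic case is $m=1$, $n=2$, that
is, $\Theta=(\theta_1,\theta_2)$. Here the literal analogue of Theorem A is false, by the solution
of a problem of Cassels.

{\bf Theorem B }(Shapira \cite{Sh}).\,\,\, {\it For almost every $\Theta\in\R^2$ the set
$\B^0(\Theta)$ is empty.}

Gorodnik and Vishe \cite{GV} extended Theorem B to $\B_f(\Theta)$, where $f$ is a small power of
the fifth iterated logarithm. Specially constructed pairs behave differently. Moshchevitin
\cite{M26} has recently found pairs with $1,\theta_1,\theta_2$ linearly independent over
$\mathbb{Q}$ and $\B^0(\Theta)\ne\varnothing$. Earlier he proved the following result.

{\bf Theorem C }(Moshchevitin \cite{M12}).\,\,\, {\it For every sufficiently regular function $f$
increasing to infinity there is $\Theta\in\R^2$, with $1,\theta_1,\theta_2$ linearly independent
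over $\mathbb{Q}$, such that $\B_f(\Theta)$ is winning.}

So one asks how fast $f$ must grow for Theorem A to have a multiplicative analogue for a typical
pair. Lebesgue measure does not give the answer. As functions of $(\Theta,\eta)$, the points
$x\Theta-\eta$ are pairwise independent modulo $\Z^2$. Hence for almost every $\Theta$ the set
$\B^\lambda(\Theta)$ is null for $\lambda\le2$ and has full measure for $\lambda>2$. But a set of
full measure need not be winning, and a null set may be winning.

In the homogeneous problem, where $\eta=0$ and $\Theta$ varies, Bugeaud and Moshchevitin
\cite{BM} used the method of Peres and Schlag \cite{PS} to obtain full Hausdorff dimension for
$f(t)=\log^2t$. Badziahin \cite{B} reached $f(t)=\log t\log\log t$, and Badziahin and Velani
\cite{BV} conjectured that the critical exponent is $\lambda=1$. See \cite{FK} for higher
dimensions and \cite{HSSZ} for related covering problems in which one shift is fixed. The
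constructions of \cite{BM,B,FK} do not give winning sets. They have to avoid about $\log t$
families of dangerous sets at each scale. The known strategies for this task in a game (compare
\cite{M05,BH}) lose a power of $\log t$ whose exponent depends on the parameters of the game and is
unbounded. As far as we know, $\B^\lambda(\Theta)$ was not known to be winning for typical $\Theta$
for any finite $\lambda$.

We prove the stronger {\it hyperplane absolute winning} property (HAW) of \cite{BFKRW}, which
implies $\alpha$-winning for all $\alpha\in(0,1/2)$. Our main result is the following.

{\bf Theorem 1.}\,\, {\it For almost every $\Theta\in\R^2$ the set $\B^\lambda(\Theta)$ is HAW for
every $\lambda>1$. More precisely, for almost every $\Theta\in\R^2$ the set $\B_f(\Theta)$ is HAW
for all functions
$$
f(t)=\log t\cdot(\log\log t)^{\omega(t)}\quad\text{with}\quad\omega(t)\to\infty .
$$}

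The exponent $1$ cannot be lowered.

{\bf Theorem 2.}\,\, {\it For almost every $\Theta\in\R^2$ and every $\lambda<1$ the set
$\B^\lambda(\Theta)$ has Hausdorff dimension less than $2$. In particular it is not winning.}

We do not decide whether $\B^1(\Theta)$ is winning. HAW sets are stable under countable
intersections and $C^1$ diffeomorphisms, and they meet every hyperplane diffuse set in a set of
positive dimension \cite{BFKRW}. So Theorem 1 has the following consequence.

{\bf Corollary 1.}\,\, {\it There is a set $G\subset\R^2$ of full measure with the following
property. Let $\Theta_1,\Theta_2,\ldots\in G$, and let $K\subset\R^2$ be a closed hyperplane
diffuse set, for example the square of the middle third Cantor set. Then
$K\cap\bigcap_r\bigcap_{\lambda>1}\B^\lambda(\Theta_r)$ has positive Hausdorff dimension.}

Note that $G$ does not depend on $K$. For comparison we also record what the transference argument
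of \cite{Cas,M} gives. It applies to all matrices, but needs a much larger $f$.

{\bf Theorem 3.}\,\, {\it Let $f(t)=(\log t)^{\omega(t)}$ with $\omega(t)\to\infty$. Then
$\B_f(\Theta)$ is HAW for every real $m\times n$ matrix $\Theta$.}

In Section 2 we give a winning criterion and prove Theorem 3. In Section 3 we deduce Theorem 1 from
two lemmas, which are proved in Sections 4 and 5. The main one is Lemma 3. It says that many
dangerous families can come together only in very few places, and that this is so for {\it every}
position of the game. Theorem 2 is proved in Section 6.

Below $|\cdot|$ is the supremum norm, dyadic cubes are half-open, and $e(t)=e^{2\pi\sqrt{-1}\,t}$.
We fix an even Schwartz function $\varphi\ge0$ on $\R$ such that $\varphi\ge1$ on $[-13,13]$ and
$\widehat\varphi$ is supported in $[-1,1]$. We put $\Phi(y)=\varphi(y_1)\varphi(y_2)\varphi(y_3)$.

\vskip+0.3cm
{\bf 2. A winning criterion. Proof of Theorem 3.}\,\,\,

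A {\it slab} of radius $r$ is the closed $r$-neighbourhood of an affine hyperplane in $\R^n$. The
{\it potential game} has parameters $\beta\in(0,1)$ and $c>0$. Black chooses nested closed balls
with radii $\rho_{k+1}\ge\beta\rho_k$. After the $k$-th ball White marks at most countably many
slabs whose radii satisfy $\sum r^c\le(\beta\rho_k)^c$. White wins for a set $X$ if
$\rho_k\not\to0$, or if the common point of the balls lies in $X$ or in a marked slab. Fishman,
Simmons and Urba\'nski \cite[Theorem C.8]{FSU} proved that $X$ is HAW if and only if White can win
for all $\beta$ and $c$.

Given $\sigma>0$, we say that a slab of radius $r$ attached to a dyadic cube of side $\rho$ has
{\it weight} $(r/\rho)^\sigma$.

{\bf Lemma 1.}\,\,\, {\it Let $X\subset\R^n$. Suppose that for each $\sigma\in\{1,1/2,1/3,\ldots\}$
one can attach at most countably many slabs to every dyadic cube so that:

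{\rm (i)} the total weight attached to a cube of side $2^{-l}$ tends to $0$ as $l\to\infty$,
uniformly in the cube;

{\rm (ii)} outside a countable union of hyperplanes, every $\eta\notin X$ belongs to arbitrarily
small cubes $Q$ such that $\eta$ lies in a slab attached to $Q$.

Then $X$ is HAW.}

Proof. Given $\beta$ and $c$, take $\sigma\le c$. To each cube of side $2^{-l}$ attach in addition
slabs of total weight $2^{-l}$ around the exceptional hyperplanes. Let Black choose a ball of
radius $\rho$. White marks the slabs attached to the cubes which meet this ball and have side in
$(\beta\rho,\rho]$. The number of these cubes is bounded in terms of $\beta$ and $n$, so by (i) the
move is legal once $\rho$ is small. Until then White marks nothing. If $\rho_k\to0$, every
sufficiently small cube containing the outcome is treated at some move. By (ii) White wins.
$\square$

Proof of Theorem 3. Fix $\sigma$ and put $A=(m+n)(m+n+2)/\sigma$. Consider all vectors
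$(a,b)\in\Z_{\ge0}^m\times\Z_{\ge0}^n$ with
$$
\sum b_j=\sum a_i+\lceil A\log_2t\rceil,\quad\text{where}\quad t=2+\sum a_i ,
$$
and put $\varepsilon=t^{-A/(m+n)}<1$. There are $O(t^{m+n})$ vectors with a given $t$, so
$\sum_{(a,b)}\varepsilon^\sigma<\infty$. If $\eta\notin\B_f(\Theta)$, then for infinitely many
$(a,b)$ the system
\begin{equation}\label{sys}
|x_i|\le2^{a_i}\ \ (1\le i\le m),\qquad \|L_j({\bf x})-\eta_j\|\le2^{-b_j}\ \ (1\le j\le n)
\end{equation}
has an integer solution, because $f$ exceeds every power of the logarithm. By Minkowski's theorem
there is $h=h(a,b)\in\Z^n\setminus\{0\}$ with $|h_j|\le\varepsilon2^{b_j}$ and
$\|\sum_j\theta_{i,j}h_j\|\le\varepsilon2^{-a_i}$. Then (\ref{sys}) implies
$\|h\cdot\eta\|\le(m+n)\varepsilon$.

Let $l=\lceil\log_2|h|\rceil$. To each cube of side $2^{-l}$ attach those slabs
$|h\cdot\eta-p|\le(m+n)\varepsilon$, $p\in\Z$, which meet it. Their total weight is
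$O(\varepsilon^\sigma)$, so (i) holds. If the vectors $h$ arising from $\eta$ are unbounded, then
$\eta$ has the property required in (ii). Otherwise one of them occurs infinitely often and
$h\cdot\eta\in\Z$, so $\eta$ lies on a rational hyperplane. Lemma 1 completes the proof. $\square$

\vskip+0.3cm
{\bf 3. Proof of Theorem 1.}\,\,\,

From now on $m=1$, $n=2$. Everything depends only on $\Theta$ modulo $\Z^2$, and ${\bf P}$ denotes
Lebesgue measure on $[0,1)^2$. For an integer $i\ge1$ let $D_i$ be the set of $\Theta$ such that
\begin{align}
|x|\cdot\|x\theta_1\|\cdot\|x\theta_2\|&\ge i^{-4}\qquad(x\in\Z,\ 0<|x|\le8^i),\label{D1}\\
|h_1|_+|h_2|_+\|h_1\theta_1+h_2\theta_2\|&\ge i^{-4}\qquad(h\in\Z^2,\ 0<|h|\le8^i).\label{D2}
\end{align}
By the Borel--Cantelli lemma, for almost every $\Theta$ the left-hand sides never vanish and, with
finitely many exceptions, exceed $(\log|x|)^{-3}$ and $(\log|h|)^{-3}$ respectively. So almost every
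$\Theta$ belongs to $D_i$ for all large $i$.

Fix $\sigma\in\{1,1/2,\ldots\}$. In Sections 3--5 the integer $i$ is large in terms of $\sigma$.
Put
$$
\ell=\lceil\log_2i\rceil,\qquad s=\ell^3,\qquad g=2s,\qquad \delta=\delta_i=\frac1{i\ell W},
$$
where $W$ is the least power of two with $W\ge\ell^{13/\sigma}$. For $0\le j\le i$ define the
dangerous set $H_{i,j}$ to consist of those $\eta\in\R^2$ for which the system
\begin{equation}\label{H}
\|x\theta_1-\eta_1\|\le2^{-i},\qquad\|x\theta_2-\eta_2\|\le2^{-j},\qquad|x|\le\delta2^{i+j}
\end{equation}
has a solution $x\in\Z$. To this system corresponds the lattice
\begin{equation}\label{Lam}
\Lambda_j=\Lambda_j(\Theta)=\Big\{\Big(\frac{2^i}{W}(x\theta_1-p_1),\ 2^j(x\theta_2-p_2),\
\frac{x}{\delta2^{i+j}}\Big):\ x,p_1,p_2\in\Z\Big\}
\end{equation}
of determinant $1/(W\delta)=i\ell$. The dual lattice $\Lambda_j^*$ consists of the vectors
\begin{equation}\label{dual}
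w=\big(W2^{-i}h_1,\ 2^{-j}h_2,\ \delta2^{i+j}(h_0-h_1\theta_1-h_2\theta_2)\big),
\qquad h_0,h_1,h_2\in\Z.
\end{equation}

Let $J$ be the set of integers $j$ with $3g\le j\le i-3g$. We call $j\in J$ {\it degenerate} if
$\Lambda_j$ contains a vector $v$ with $0<|v|\le4$. We say that $j\in J$ {\it hits} $u\in\Z$
{\it at height} $y\in\R$ if
\begin{equation}\label{hit}
|v-(u,2^jy,0)|\le2\quad\text{for some }v\in\Lambda_j.
\end{equation}
If $j$ is not degenerate, this $v$ is unique. We call $u$ {\it rich at height} $y$ if more than
$\ell^9$ indices $j\in J$ hit $u$ at height $y$.

{\bf Lemma 2.}\,\,\, {\it For almost every $\Theta$ and all large $i$, fewer than $g\ell$ indices
are degenerate.}

{\bf Lemma 3.}\,\,\, {\it For almost every $\Theta$ and all large $i$ the following holds. For
every $y\in\R$, among any $2^s$ consecutive integers fewer than $2^{12\ell^2}$ are rich at height
$y$.}

We deduce Theorem 1. Let $\Theta$ belong to $D_i$ for all large $i$. Suppose also that
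$(\theta_1,\theta_2)$ and $(\theta_2,\theta_1)$ satisfy the conclusions of Lemmas 2 and 3 for every
$\sigma$. These conditions hold almost everywhere and do not involve $f$.

Put $A=13/\sigma+2$, so that $1/\delta_i\le i(\log i)^A$. Let $\eta\notin\B_f(\Theta)$. Then there
are arbitrarily large $|x|$ for which
$$
\|x\theta_1-\eta_1\|\,\|x\theta_2-\eta_2\|\le2^{-t-2},\qquad
t=\big\lfloor\log_2\big(|x|\log|x|\,(\log\log|x|)^{A+1}\big)\big\rfloor .
$$
Choose integers $i,j\ge0$ with $i+j=t$ for which the first two inequalities in (\ref{H}) hold. If
$j\le i$, then $t/2\le i\le t$ and $\delta_i2^t\ge2^t/(t(\log t)^A)\ge|x|$, so $\eta\in H_{i,j}$.
If $j>i$, the same holds with the two coordinates interchanged. By symmetry it is therefore enough
to cover the sets $H_{i,j}$ by slabs as in Lemma 1. For each large $i$ we use three families of
slabs.

{\it First family.} Suppose that $j\notin J$ or that $j$ is degenerate. By Lemma 2 there are
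$O(\ell^4)$ such $j$. Put $\varepsilon=\delta^{1/3}$. By Minkowski's theorem there is
$h\in\Z^2\setminus\{0\}$ with
$$
|h_1|\le\varepsilon2^i,\qquad|h_2|\le\varepsilon2^j,\qquad
\|h_1\theta_1+h_2\theta_2\|\le\varepsilon^{-2}2^{-i-j}.
$$
Then $\|h\cdot\eta\|\le3\varepsilon$ on $H_{i,j}$, and (\ref{D2}) gives $2^ii^{-5}\le|h|\le2^i$.
To each square of side $2^{-\lceil\log_2|h|\rceil}$ attach those slabs
$|h\cdot\eta-p|\le3\varepsilon$, $p\in\Z$, which meet it. In total a square receives weight
$O(\ell^4i^{-\sigma/3})$.

{\it Second family.} Let $Q$ be a dyadic square of side $2^{s-i}W$, and let $y$ be the ordinate of
its lower side. The projection of $Q$ to the first axis consists of $2^s$ intervals
$I_u=2^{-i}W\cdot[u,u+1)$. Attach to $Q$ the closure of $I_u\times\R$ for each of these $u$ which
is rich at height $y$. By Lemma 3 the total weight is at most $2^{12\ell^2-\sigma\ell^3}$.

{\it Third family.} With $Q$ and $y$ as above, let $Q'\subset Q$ be a dyadic square of side
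$2^{-i}W$ lying over $I_u$, where $u$ is not rich at height $y$. For each non-degenerate $j\in J$
which hits $u$ at height $y$, take the vector $v$ from (\ref{hit}) and attach to $Q'$ the slab
$|\eta_1-2^{-i}Wv_1|\le2^{-i}$. The total weight is at most $\ell^9W^{-\sigma}\le\ell^{-4}$.

Let $j\in J$ be non-degenerate, and let $\eta\in H_{i,j}\cap Q$ with $\eta_1\in I_u$. A solution of
(\ref{H}) gives $v\in\Lambda_j$ with
$$
|\eta_1-2^{-i}Wv_1|\le2^{-i},\qquad|v_2-2^j\eta_2|\le1,\qquad|v_3|\le1 .
$$
Since $2^j|\eta_2-y|\le2^{s-3g}W\le1$, this $v$ satisfies (\ref{hit}). Hence $\eta$ lies in a slab
of the second or third family, attached to a square containing $\eta$. Together with the first
family this proves (ii).

The slabs constructed for a given $i$ are attached to squares of side $2^{-l}$ with
$i-2s\le l\le i$, and each square receives weight $O(\ell^{-4})$. A given $l$ arises from
$O(\log^3l)$ values of $i$. So the total weight attached to a square of side $2^{-l}$ is
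$O(1/\log l)$. This proves (i), and Theorem 1 follows from Lemma 1. $\square$

\vskip+0.3cm
{\bf 4. Proof of Lemma 2.}\,\,\,

Let ${\cal R}_j$ be the partition of $[0,1)^2$ into dyadic rectangles with sides $2^{-2i-j}$ and
$2^{-i-2j}$. For $j\in J$ let $Z_j$ be the union of those rectangles of ${\cal R}_j$ which contain
a point $\Theta\in D_i$ for which $j$ is degenerate. We claim that
\begin{equation}\label{cond}
{\bf P}(Z_j\cap R)\le\frac{C}{i\ell}\,{\bf P}(R)\qquad\text{for all }R\in{\cal R}_{j-g},
\end{equation}
with an absolute constant $C$. We may assume that $R$ contains a point $\Theta^0\in D_i$. Denote
the sides of $R$ by $\rho_1,\rho_2$.

If $j$ is degenerate for $\Theta\in D_i$, there are integers $x,p_1,p_2$ with
\begin{equation}\label{deg}
|x\theta_1-p_1|\le4W2^{-i},\qquad|x\theta_2-p_2|\le4\cdot2^{-j},\qquad
i^{-5}2^{i+j}\le x\le4\delta2^{i+j}.
\end{equation}
Here the lower bound for $x$ comes from (\ref{D1}). For fixed $x,p_1,p_2$ the first two
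inequalities define a rectangle in the $\Theta$-plane. Its sides are larger than those of
${\cal R}_j$ and smaller than those of $R$. So the rectangles of ${\cal R}_j$ which meet it have
total area $O(W2^{-i-j}x^{-2})$.

Suppose that this rectangle meets $R$ and that $X\le x<2X$, where $X$ is a power of two. Then the
point $(x\theta_1^0-p_1,\,x\theta_2^0-p_2,\,x)$ lies in the box
$$
|y_1|\le4X\rho_1,\qquad|y_2|\le4X\rho_2,\qquad|y_3|\le2X .
$$
The volume of the box is $V=256X^3{\bf P}(R)\ge2^{3g}i^{-15}$. As $x,p_1,p_2$ run over $\Z$, the
points in question form a unimodular lattice. Let $\mu_1\le\mu_2\le\mu_3$ be its successive minima
with respect to the box. Since $4X\rho_1<1$ and $4X\rho_2<1$, every non-zero lattice point in the
box has $x\ne0$. So (\ref{D1}) gives $\mu_1^3V\ge i^{-4}$. By Minkowski's second theorem,
$$
\mu_3\le8/(V\mu_1^2)\le8i^{8/3}V^{-1/3}\le1 .
$$
Thus the box contains three independent lattice vectors, and therefore it contains $O(V)$ lattice
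points. Summing over $X\le4\delta2^{i+j}$ we get
$$
{\bf P}(Z_j\cap R)\ll\sum_XX^3\,{\bf P}(R)\cdot W2^{-i-j}X^{-2}\ll W\delta\,{\bf P}(R),
$$
which is (\ref{cond}).

If $g\ell$ indices are degenerate, then $\ell$ of them, say $j_1<\dots<j_\ell$, are congruent
modulo $g$. The partition ${\cal R}_{j_{a+1}-g}$ refines ${\cal R}_{j_a}$. So (\ref{cond}) gives
${\bf P}(Z_{j_1}\cap\dots\cap Z_{j_\ell})\le(C/(i\ell))^\ell$. There are at most $i^\ell$ choices
of the indices, and $(C/\ell)^\ell\le i^{-2}$ for large $i$. The Borel--Cantelli lemma completes
the proof. $\square$

\vskip+0.3cm
{\bf 5. Proof of Lemma 3.}\,\,\,

There are too many heights and too many blocks of consecutive integers to treat them one by one. We
pass instead to differences, which do not depend on the height or on the position of the block.
From a large set of rich integers we extract a small subset whose elements are hit in a
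sufficiently independent way. This step is modelled on the argument of Zyablov and Pinsker
\cite{ZP} for list decoding of random linear codes.

Let $j\in J$. We call a set $U\subset\Z$ {\it free} for $j$ if
\begin{equation}\label{free}
\big|u_1w_2^{(1)}+\dots+u_kw_2^{(k)}\big|>1
\end{equation}
whenever $1\le k\le\ell+1$, the numbers $u_1,\ldots,u_k\in U$ are distinct, and
$w^{(1)},\ldots,w^{(k)}$ are non-zero vectors of $\Lambda_j^*$ of norm at most $i/2$. The lower
index $2$ denotes the second coordinate. A subset of a free set is free.

We say that $U$ {\it overloads} $j$ if $U$ is free for $j$ and there are distinct
$u_0,\ldots,u_\ell\in U$ such that each point $(u_b-u_0,0,0)$, $1\le b\le\ell$, is within distance
$4$ of $\Lambda_j$.

{\bf Lemma 4.}\,\,\, {\it Let $U\subset\Z\cap[0,2^s)$ have at most $i$ elements. Let
$j_1<\dots<j_r$ be elements of $J$ with $j_{a+1}-j_a\ge g$. Then the set of $\Theta$ for which $U$
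overloads all of $j_1,\ldots,j_r$ has measure at most $i^{-2r}$.}

Proof. For $q\in\Z$ the map $\Theta\mapsto\Theta^{(q)}=(\theta_1,\theta_2+q\theta_1)$ preserves
the measure on $\R^2/\Z^2$. Put $S_t(y_1,y_2,y_3)=(y_1,y_2+ty_1,y_3)$. By (\ref{Lam}),
$$
\Lambda_j(\Theta^{(q)})=S_{q/N_j}\Lambda_j(\Theta),\qquad\text{where}\quad N_j=2^{i-j}/W\in\Z .
$$
Take $q=q_1+\dots+q_r$, where the $q_a$ are independent and $q_a$ is uniformly distributed on
$\{0,\ldots,N_{j_a}-1\}$. It is enough to prove that, for every fixed $\Theta$, the set $U$
overloads all the $j_a$ at the point $\Theta^{(q)}$ with probability at most $i^{-2r}$.

Fix $a$ and write $N=N_{j_a}$, $t=q_a/N$ and
$\Gamma=\Lambda_{j_a}(\Theta^{(q_1+\dots+q_{a-1})})$. Then
$$
\Lambda_{j_a}(\Theta^{(q)})=S_{t+\tau}\Gamma,\qquad 0\le\tau=(q_{a+1}+\dots+q_r)/N\le2^{1-g}.
$$
The map $S_{t+\tau}$, its inverse and the corresponding maps of the dual lattices multiply norms by
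at most $3$. The dual maps do not change the second coordinate. Also $\tau2^s\le1$. So if $U$
overloads $j_a$ at $\Theta^{(q)}$, the following two conditions hold:

(a) the inequalities (\ref{free}) hold for non-zero vectors of $\Gamma^*$ of norm at most $\ell$;

(b) there are distinct $u_0,\ldots,u_\ell\in U$ such that, with $d_b=u_b-u_0$, each point
$(d_b,-td_b,0)$ is within distance $13$ of $\Gamma$.

Let $E_a$ be the event that (a) and (b) hold. It depends only on $q_1,\ldots,q_a$. It remains to
show that the probability of $E_a$, given $q_1,\ldots,q_{a-1}$, is at most $i^{-2}$. So we fix
$\Gamma$, and we may assume that it satisfies (a). By Poisson's formula,
$$
F(y):=\sum_{v\in\Gamma}\Phi(y-v)=\frac1{i\ell}\sum_{w\in\Gamma^*,\ |w|\le1}
\widehat\Phi(w)\,e(w\cdot y).
$$
We have $F\ge0$ everywhere and $F\ge1$ within distance $13$ of $\Gamma$. Hence the probability that
(b) holds with given $u_0,\ldots,u_\ell$ is at most
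\begin{equation}\label{avg}
\frac1N\sum_{p\in\Z}\varphi(p/N)\prod_{b=1}^\ell F(d_b,-pd_b/N,0).
\end{equation}
Expand the product. The term corresponding to $w^{(1)},\ldots,w^{(\ell)}$ contains the factor
\begin{equation}\label{fac}
\frac1N\sum_{p\in\Z}\varphi(p/N)\,e(-\xi p/N)=\sum_{k\in\Z}\widehat\varphi(\xi+kN),\qquad
\xi=\sum_{b=1}^\ell d_bw_2^{(b)} .
\end{equation}
Here $|\xi|\le\ell2^s<N-1$, since $N\ge2^{3g}/W$. Put $w^{(0)}=-w^{(1)}-\dots-w^{(\ell)}$. Then
$|w^{(0)}|\le\ell$ and $\xi=\sum_{b=0}^\ell u_bw_2^{(b)}$. If some $w^{(b)}$ is non-zero, then (a)
gives $|\xi|>1$, and (\ref{fac}) vanishes. So only the constant term remains, and (\ref{avg}) is
equal to $\widehat\varphi(0)\big(\widehat\varphi(0)^3/(i\ell)\big)^\ell$.

There are at most $i^{\ell+1}$ choices of $u_0,\ldots,u_\ell$. Therefore the conditional
probability of $E_a$ is at most
$i\,\widehat\varphi(0)\big(\widehat\varphi(0)^3/\ell\big)^\ell\le i^{-2}$. $\square$

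{\bf Corollary 2.}\,\,\, {\it For almost every $\Theta$ and all large $i$, every set
$U\subset\Z\cap[0,2^s)$ with $\#U\le i$ overloads at most $gs\,\#U$ indices.}

Proof. The empty set overloads nothing. If a set of $M\ge1$ elements overloads more than $gsM$
indices, then $r=sM$ of them are congruent modulo $g$. By Lemma 4, the measure of the set of
$\Theta$ for which this happens with some $U$ is at most
$$
\sum_{M=1}^i2^{sM}\cdot i^{sM}\cdot i^{-2sM}\le2(2/i)^s .
$$
This is summable over $i$. $\square$

Now we prove Lemma 3. Let $\Theta\in D_i$ satisfy the conclusion of Corollary 2 for the given $i$.
First we show that
\begin{equation}\label{sep}
|w_2|\ge i^{-8}\qquad\text{for all }j\in J\text{ and all }w\in\Lambda_j^*\text{ with }0<|w|\le i .
\end{equation}
Write $w$ in the form (\ref{dual}). Then $|h_1|_+\le i2^i/W$ and
$|h_0-h_1\theta_1-h_2\theta_2|\le i/(\delta2^{i+j})<1$. In particular $(h_1,h_2)\ne0$. By
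(\ref{D2}),
$$
|h_2|_+\ge i^{-6}W\delta\,2^j\ge i^{-8}2^j>1,
$$
which proves (\ref{sep}). Applying (\ref{sep}) to differences, we see that $\Lambda_j^*$ has at
most $i^{10}$ vectors of norm at most $i/2$.

Suppose that the lemma fails for some height $y$. Then there are $u^*\in\Z$ and a set
$V\subset\Z\cap[0,2^s)$ with $\#V\ge2^{12\ell^2}\ge i^{12\ell}$ such that $u^*+u$ is rich at height
$y$ for all $u\in V$.

We choose, one element at a time, a set $U\subset V$ with $\#U=i$ which is free for every $j\in J$.
A new element $u$ must differ from those already chosen and must satisfy inequalities of the form
$|uw_2+c|>1$. Here there are at most $i$ choices of $j$ and at most $i^{10}$ choices of the
non-zero vector $w$. The number $c$ is a sum of at most $\ell$ terms $u'w_2'$ with $u'$ already
chosen, so it takes at most $(i^{11}+1)^\ell$ values. By (\ref{sep}) each inequality excludes at
most $2i^8+1$ integers. Since
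$$
i+i^{11}(i^{11}+1)^\ell(2i^8+1)<i^{12\ell},
$$
the choice is always possible.

Let $n_j$ be the number of $u\in U$ such that $j$ hits $u^*+u$ at height $y$. By richness,
\begin{equation}\label{low}
\sum_{j\in J}n_j>i\ell^9 .
\end{equation}
If a subset $U'\subset U$ contains $\ell+1$ of the $n_j$ elements counted for $j$, then $U'$
overloads $j$. To see this, subtract the corresponding vectors in (\ref{hit}).

Let $4(\ell+1)\le k\le i$. Form $U'$ by keeping each element of $U$ independently with probability
$4(\ell+1)/k$. If $n_j\ge k$, then by Chebyshev's inequality $U'$ overloads $j$ with probability at
least $1/2$. Taking expectations in Corollary 2, we get
$$
\tfrac12\,\#\{j\in J:\ n_j\ge k\}\le gs\cdot\frac{4(\ell+1)\,i}{k}.
$$
Summation over $k$ gives
$$
\sum_{j\in J}n_j\le4(\ell+1)i+8(\ell+1)\,gs\,i\sum_{k\le i}\frac1k\ll i\ell^8 .
$$
For large $i$ this contradicts (\ref{low}). Lemma 3 is proved. $\square$

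\vskip+0.3cm
{\bf 6. Proof of Theorem 2.}\,\,\,

The sets $\B^\lambda(\Theta)$ increase with $\lambda$, so it is enough to treat one fixed
$\lambda\in(0,1)$. Put $\kappa=(1-\lambda)/4$. We keep the notation $\ell=\lceil\log_2i\rceil$ and
the formulas (\ref{Lam}), (\ref{dual}), but now we take
$$
W=1,\qquad\delta=i^{-1+3\kappa},\qquad J=\{j\in20\ell\Z:\ 0<j\le i\}.
$$
Choose a constant $b$ so large that the function $\Psi(y)=(b^2-y_1^2-y_2^2-y_3^2)\Phi(y)$ has
positive integral. Its Fourier transform is supported in $[-1,1]^3$. Let $Y_i$ be the set of $\eta$
such that, for every $j\in J$, the point $(2^i\eta_1,2^j\eta_2,0)$ is at distance more than $b+1$
from $\Lambda_j$.

If $\eta\notin Y_i$, there is $x\in\Z$ with $\log|x|_+\ll i$ and
$|x|_+\|x\theta_1-\eta_1\|\,\|x\theta_2-\eta_2\|\ll\delta$. Since $\delta i^\lambda\to0$, every
$\eta\in\B^\lambda(\Theta)$ outside a countable union of lines belongs to $Y_i$ for all large $i$.

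Let $A_j$ be the set of $w\in\Lambda_j^*$ with $0<|w|\le1$. We call $i$ {\it typical} for $\Theta$
if $\Theta\in D_i$ and the following two conditions hold:

(a) $\sum_{j\in J}\#A_j\le i^\kappa\,\#J/\delta$;

(b) the first coordinates of any two distinct elements of the disjoint union of the sets $A_j$,
$j\in J$, differ by more than $2^{-10\ell}$.

A non-zero pair $h=(h_1,h_2)$ with $|h_1|\le2^i$, $|h_2|\le2^j$ gives an element of $A_j$ with
probability $2/(\delta2^{i+j})$. So the mean of $\#A_j$ is $O(1/\delta)$, and (a) fails with
probability $O(i^{-\kappa})$.

Let $\Theta\in D_i$. As in the proof of (\ref{sep}), inequality (\ref{D2}) gives
$|w_1|,|w_2|\ge i^{-6}$ for all $w\in\Lambda_j^*$ with $0<|w|\le2$. Hence (b) holds within each
$A_j$. Suppose that (b) fails for two vectors from $A_j$ and $A_{j'}$, $j<j'$, given by the pairs
$h$ and $h'$. Then $|h_1'|\le2|h_1|$, whereas $|h_2'|\ge2^{j'}i^{-6}>2|h_2|$. So $h$ and $h'$ are
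not proportional. For such pairs $h\cdot\Theta$ and $h'\cdot\Theta$ are independent modulo $1$.
Summing over $j,j'$ and over the pairs with $|h_1-h_1'|\le2^{i-10\ell}$, we find that the set of
$\Theta\in D_i$ violating (b) has measure $O(i^2\delta^{-2}2^{-10\ell})=O(i^{-6})$.

By Markov's inequality and the Borel--Cantelli lemma, for almost every $\Theta$ and every large
$I=2^k$, at least half of the integers $i\in(I/2,I]$ are typical.

Let $i$ be large and typical. By Poisson's formula,
\begin{align*}
G(\eta)&:=\sum_{j\in J}\sum_{v\in\Lambda_j}\Psi\big((2^i\eta_1,2^j\eta_2,0)-v\big)\\
&=\mu+\delta\sum_{j\in J}\sum_{w\in A_j}\widehat\Psi(w)\,e(2^iw_1\eta_1+2^jw_2\eta_2),
\end{align*}
where $\mu=\delta\,\#J\,\widehat\Psi(0)\asymp i^{3\kappa}/\ell$. Let $T$ be an interval of length
$\rho=2^{10\ell-i}$ with centre $c$. By (b) and (a), for every $\eta_2$,
$$
\int_T|G-\mu|^2\,d\eta_1\le\int_\R\varphi\Big(\frac{\eta_1-c}{\rho}\Big)|G-\mu|^2\,d\eta_1
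\ll\rho\,\delta^2\sum_{j\in J}\#A_j\ll\rho\,i^\kappa\mu .
$$
So in every dyadic square of side $\rho$ the set where $G\le0$ has relative measure
$O(i^\kappa/\mu)$, which is at most $i^{-\kappa}$. If a dyadic square of side $2^{-i}$ meets $Y_i$,
then $G\le0$ on all of it. Hence, among the squares of side $2^{-i}$ inside a given square of side
$2^{10\ell-i}$, the proportion which meet $Y_i$ is at most $i^{-\kappa}$.

For $i\in(I/2,I]$ we have $\ell=k$. At least $I/(40k)$ typical integers in this range are congruent
modulo $10k$. We apply the last estimate to them in succession. It follows that the set
$[0,1)^2\cap\bigcap_{I/2<i\le I}Y_i$ is covered by at most
$$
4^I\,(I/2)^{-\kappa I/(40k)}\le2^{(2-\kappa/80)I}
$$
squares of side $2^{-I}$. So each set $\bigcap_{i\ge i_0}Y_i$ has Hausdorff dimension at most
$2-\kappa/80$, and the same bound holds for $\B^\lambda(\Theta)$. A winning subset of $\R^2$ has
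dimension $2$ by \cite{Sch}. Theorem 2 is proved. $\square$

\end{document}
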